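\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\setlist[enumerate]{label={\rm(\roman*)}}
\numberwithin{equation}{section}
\title{Infinitely many positive solutions to a subcritical Lane--Emden equation on a cone with inhomogeneous Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
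We study positive fast-decay solutions of $-\Delta u=u^p$ on an infinite cone, with boundary value $\kappa\mu$ and Sobolev subcritical $p$. For half-spaces and for all planar cones we prove a theorem of Joseph--Lundgren type which requires no symmetry of the data. If the homogeneous solution is unstable, then for an open and dense set of $\mu$ there are infinitely many solutions at some $\kappa=\kappa_\infty$, and the number of solutions grows at least logarithmically as $\kappa\to\kappa_\infty$. On an arbitrary cone we prove uniqueness for small $\kappa$, and we construct a solution with zero data which is strongly singular at the vertex and decays fast. In a half-space, the same instability is necessary and sufficient for a fast-decay solution to exist at the threshold value of $\kappa$ for all data.
\end{abstract}

\section{Introduction}
The subject of this paper is the number of solutions to the problem
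\begin{equation}\label{L}\tag{$\mathrm{L}_\kappa$}
-\Delta u=u^p,\quad u>0\quad\text{in }\Omega,\qquad u=\kappa\mu\quad\text{on }\partial\Omega\setminus\{0\}.
\end{equation}
Here $\kappa>0$, $\mu\ge0$, and $\Omega=\{r\theta:r>0,\ \theta\in A\}\subset\R^N$, where $N\ge2$ and $A$ is a domain in $S^{N-1}$ with smooth nonempty boundary. Let $\Lambda$ and $\psi>0$ be the first Dirichlet eigenvalue and eigenfunction of the Laplace--Beltrami operator $-\Delta'$ on $A$, and define $\gamma>0$ by $\gamma(N-2+\gamma)=\Lambda$. We assume throughout that
\begin{equation}\label{eq:p}
p^*_\gamma:=\frac{N+\gamma}{N-2+\gamma}<p<p_S:=\frac{N+2}{N-2}\qquad(p_S=\infty\text{ if }N=2).
\end{equation}
For $1<p\le p^*_\gamma$ there is not even a positive supersolution \cite{BCN}.

Solvability for small $\kappa$ in the half-space $\R^N_+$ was studied by Fila, Ishige, and Kawakami \cite{FIK} and by Bidaut-V\'eron, Hoang, Nguyen, and V\'eron \cite{BHNV}. Katayama \cite{K} considered general cones and solutions which decay faster than $|x|^{-2/(p-1)}$. He found a number $\kappa^*\in(0,\infty)$ for which the following hold.
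\begin{enumerate}[label=(\alph*)]
\item There is a minimal solution for $\kappa<\kappa^*$, and there is no solution for $\kappa>\kappa^*$.
\item There is exactly one solution for $\kappa=\kappa^*$.
\item There are at least two solutions for $\kappa$ slightly below $\kappa^*$.
\end{enumerate}
For (b) and (c) he assumes that $p$ is below the Joseph--Lundgren exponent and that $H(p-1)<0$, where $H$ is a cubic polynomial depending on $\Lambda$. The latter condition means $p>p_1$ for a certain $p_1\in(p^*_\gamma,p_S)$. Thus \eqref{eq:p} is the range in which the shape of the cone enters his theorem. He left (b) open when $H(p-1)\ge0$. His proof of (c) is local, and does not tell what becomes of the second solution away from $\kappa^*$.

We show that the full picture resembles the one which Joseph and Lundgren \cite{JL} discovered for \emph{supercritical} exponents in a ball with constant data. There the solution is unique for small $\kappa$, and infinitely many solutions occur at one special value. Their proof uses the phase plane. Without radial symmetry, Dancer \cite{D} obtained infinitely many points of bifurcation for some supercritical problems, which does not by itself give many solutions for one value of the parameter. In our problem the exponent is subcritical, and compactness is lost at infinity. The model for this loss of compactness does not solve an ordinary differential equation, even in a half-space.

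That model is a solution with zero boundary values which is strongly singular at the vertex and decays fast. In $\R^N_+$, del Pino, Musso, and Pacard \cite{DMP} constructed it for $p$ close to $(N+1)/(N-1)$ and asked whether it exists in the whole range \eqref{eq:p}. This was recently proved for $N\ge3$ by Ao, Katayama, and Wei \cite{AKW}; see also Song and Zou \cite{SZ}. Our approach gives a short proof which applies to every cone.

We now fix the terminology. Set
\[
m:=\frac2{p-1},\qquad b:=\frac{N-2}2,\qquad a:=m-b,\qquad \nu:=b+\gamma=\sqrt{b^2+\Lambda},
\]
so that \eqref{eq:p} reads $0<a<\nu$. As in \cite{K}, we fix $\alpha,\beta$ with $2-N-\gamma<\beta<-m<\alpha<\gamma$. Let $\M$ be the set of nonnegative, nonzero $\mu\in C(\partial\Omega\setminus\{0\})$ for which the norm
\[
\|\mu\|:=\sup_x\frac{|\mu(x)|}{\min\{|x|^\alpha,|x|^\beta\}}
\]
is finite. We give $\M$ the topology of this norm.

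\begin{Definition}
Let $\mu\in\M$. Suppose that $u\in C^2(\Omega)\cap C(\overline\Omega\setminus\{0\})$ satisfies \eqref{L} pointwise and that $u=O(|x|^\alpha)$ as $x\to0$.
\begin{enumerate}
\item We say that $u$ is a \emph{solution} if $u=O(|x|^\beta)$ as $|x|\to\infty$.
\item We say that $u$ is a \emph{slow-decay solution} if $\limsup_{|x|\to\infty}|x|^mu(x)>0$.
\end{enumerate}
\end{Definition}

Thus the unqualified word ``solution'' includes fast decay, as it does in \cite{K}. A \emph{profile} is a function $\omega\in C^2(\overline A)$ such that
\[
-\Delta'\omega+(b^2-a^2)\omega=\omega^p,\quad\omega>0\quad\text{in }A,\qquad\omega=0\quad\text{on }\partial A.
\]
Equivalently, $u_\omega(r\theta):=r^{-m}\omega(\theta)$ is a positive homogeneous solution of $-\Delta u=u^p$ with zero boundary values. Our first theorem holds on every cone.

\begin{Theorem}\label{Thm1}
Assume \eqref{eq:p} and let $\mu\in\M$.
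\begin{enumerate}
\item For all sufficiently small $\kappa>0$, problem \eqref{L} has exactly one solution.
\item For some $\kappa>0$, problem \eqref{L} has a slow-decay solution.
\item There is a positive function $u_0$ with $-\Delta u_0=u_0^p$ in $\Omega$ and $u_0=0$ on $\partial\Omega\setminus\{0\}$ which has the following behavior in $C^1(\overline A)$. As $r\to0$, the distance from $r^mu_0(r\,\cdot)$ to the set of profiles tends to zero. As $r\to\infty$, $r^{N-2+\gamma}u_0(r\,\cdot)$ tends to a positive multiple of $\psi$.
\end{enumerate}
\end{Theorem}

For a profile $\omega$, let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta'+b^2-p\omega^{p-1}$ on $A$. The substitution $\phi=r^{-b}y(\log r,\theta)$ shows that $\lambda_1\ge0$ if and only if $u_\omega$ is \emph{stable}, that is,
\[
\int_\Omega pu_\omega^{p-1}\phi^2\,dx\le\int_\Omega|\nabla\phi|^2\,dx\qquad\text{for all }\phi\in C_c^\infty(\Omega).
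\]
Since $\int_A\omega^{p+1}>(\nu^2-a^2)\int_A\omega^2$, testing with $\omega$ gives
\begin{equation}\label{eq:H}
\lambda_1<pa^2-(p-1)\nu^2=\frac{H(p-1)}{4(p-1)^2},
\end{equation}
where $H$ is the cubic of \cite{K}. It also appears in the study of stable solutions in \cite{DFP}. We shall use the condition
\begin{equation}\label{U}\tag{U}
\text{there is exactly one profile $\omega$, and it satisfies }\lambda_2>a^2 .
\end{equation}
The following is our main result.

\begin{Theorem}\label{Thm2}
Assume \eqref{eq:p}. Let $\Omega$ be a half-space, a planar cone, or any other cone satisfying \eqref{U}. Suppose that $\lambda_1<0$, and put $\sigma:=\sqrt{-\lambda_1}$. Then there is an open and dense set $\M_0\subset\M$ such that for each $\mu\in\M_0$ there is $\kappa_\infty\in(0,\kappa^*)$ with the following properties.
\begin{enumerate}
\item For $\kappa=\kappa_\infty$, problem \eqref{L} has a sequence of distinct solutions which converges locally uniformly to a slow-decay solution.
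\item There is a constant $C$ such that, for $\kappa\ne\kappa_\infty$, the number of solutions to \eqref{L} is at least
\[
\frac{\sigma}{\pi a}\log\frac1{|\kappa-\kappa_\infty|}-C.
\]
\end{enumerate}
\end{Theorem}

By \eqref{eq:H}, the hypothesis $\lambda_1<0$ holds for all $p\in[p_1,p_S)$, and hence for every subcritical exponent for which (c) was proved. An example is $-\Delta u=u^3$ in $\R^3_+$. In a half-space, the same hypothesis is the exact condition for existence at the threshold.

\begin{Theorem}\label{Thm3}
Assume \eqref{eq:p} and let $\Omega=\R^N_+$. If $\lambda_1<0$, then \eqref{L} with $\kappa=\kappa^*$ has a solution for every $\mu\in\M$. If $\lambda_1\ge0$, this fails for some $\alpha$, $\beta$, and $\mu\in\M$.
\end{Theorem}

Both cases occur, because $\lambda_1>0$ when $p$ is close to $(N+1)/(N-1)$; see \cite[Section 2.1]{AKW}.

\begin{Remark}
We do not know whether Theorem~\ref{Thm2} holds for every $\mu\in\M$, or for cones which violate \eqref{U}. We prove no upper bound for the number of solutions.
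\end{Remark}

Let us describe the proof. We regard $\kappa$ as an unknown, and prescribe instead the radius $e^T$ at which the fast decay begins. This problem has degree $\pm1$ for every $T$. As $T\to\infty$, its solutions split into a slow-decay solution and a dilate of a function $u_0$ as in Theorem~\ref{Thm1}. Under the assumptions of Theorem~\ref{Thm2}, we have
\[
u_0=u_\omega+r^{-b}\bigl(\Re(Br^{i\sigma})\varphi(\theta)+o(1)\bigr)\qquad\text{as }r\to0,
\]
where $B\in\mathbb C$ and $\varphi$ is the positive eigenfunction for $\lambda_1$ with $\|\varphi\|_{L^2(A)}=1$. If $B\ne0$ and the slow-decay solution is nondegenerate, a Wronskian computation shows that $\kappa$ oscillates around its limit.

The main difficulty is that $u_0$ is not known to be unique or nondegenerate, or to satisfy $B\neq0$. Perturbing $\mu$ does not help, since the equation for $u_0$ does not involve $\mu$. (In \cite{AKW}, a weighted nondegeneracy property is obtained outside a locally finite set of exponents.) We show instead that the functions $u_0$ with $B=0$ all disappear when a small positive source is added to the equation. They therefore contribute nothing to the degree, which must be carried by those with $B\ne0$.

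Section~2 contains the preliminaries. In Section~3 we compute the degree and prove Theorem~\ref{Thm1}. Section~4 treats slow-decay solutions for generic data, by a transversality argument of the kind used by Saut and Temam \cite{ST}. Section~5 concerns the coefficient $B$. In Section~6 we prove Theorem~\ref{Thm2} under \eqref{U}. In Section~7 we verify \eqref{U} for half-spaces and planar cones, and prove Theorem~\ref{Thm3}.

\section{Preliminaries}
We work on the cylinder $\Cy:=\R\times A$. Put
\[
v(t,\theta):=e^{mt}u(e^t\theta),\qquad g(t,\theta):=e^{mt}\mu(e^t\theta),\qquad L_Q:=(\partial_t-a)^2+\Delta'-b^2+Q,
\]
and identify $\mu$ with $g$. Problem \eqref{L} becomes
\begin{equation}\label{eq:v}
L_0v+v^p=0\quad\text{in }\Cy,\qquad v=\kappa g\quad\text{on }\partial\Cy.
\end{equation}
The numbers $\alpha':=\alpha+m$ and $\beta':=\beta+m$ satisfy $a-\nu<\beta'<0<\alpha'<a+\nu$. Solutions to \eqref{L} correspond to positive solutions of \eqref{eq:v} in the Banach space
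\[
X:=\Bigl\{v\in C(\overline\Cy):\ \|v\|_X:=\sup|v|/\min\{e^{\alpha't},e^{\beta't}\}<\infty\Bigr\}.
\]
The operator $L_Q$ is symmetric for the pairing $\langle f_1,f_2\rangle:=\int_\Cy e^{-2at}f_1f_2$. If $w_1,w_2$ vanish on $\partial\Cy$, their Wronskian $\W[w_1,w_2](t):=e^{-2at}\int_A(w_1\partial_tw_2-w_2\partial_tw_1)\,d\theta$ satisfies
\begin{equation}\label{eq:Wr}
\frac{d}{dt}\W[w_1,w_2]=e^{-2at}\int_A(w_1L_Qw_2-w_2L_Qw_1)\,d\theta.
\end{equation}

We use barriers similar to those of \cite[Lemma 2.1]{K}. Choose $\nu_1\in(0,\nu)$ and $\ep_0>0$ so that
\begin{equation}\label{eq:e0}
(\eta-a)^2+p\ep_0^{p-1}<\nu_1^2\qquad\text{for all }\eta\in[\beta',\alpha'].
\end{equation}
The solution $\widetilde\psi$ of $(-\Delta'+b^2-\nu_1^2)\widetilde\psi=0$ with $\widetilde\psi=1$ on $\partial A$ is positive on $\overline A$. If $0\le Q\le p\ep_0^{p-1}$ and $\eta\in[\beta',\alpha']$, then $e^{\eta t}\widetilde\psi$ is a strict supersolution for $-L_Q$. The supersolution $(e^{\alpha't}+e^{\beta't})\widetilde\psi$ tends to infinity at both ends. Hence, for such $Q$, the maximum principle holds for bounded functions on $I\times A$, for every interval $I$. In particular, every profile has $\max\omega>\ep_0$. Also, a nonnegative solution of \eqref{eq:v} which is at most $\ep_0$ for large $|t|$ belongs to $X$.

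Let $h=h_g\in X$ solve $L_0h=0$ with $h=g$ on $\partial\Cy$, and let $G$ be the inverse of $-L_0$ with zero boundary values. By \cite[Propositions 2.1 and 2.2]{K}, we have $h>0$ in $\Cy$ and $\|h_g\|_X\le C\|g\|$, and $v\mapsto G[v_+^p]$ is a compact $C^1$ map of $X$ into itself.

We often use the following consequence of elliptic estimates. If $v_j$ and $L_0v_j$ are locally bounded and the boundary values converge locally uniformly, then a subsequence converges locally uniformly up to the boundary. If the boundary values vanish, the convergence is in $C^1_{\rm loc}$.

\begin{Lemma}\label{Lem:univ}
For every $M$ there is $C$ with the following property. If $v\ge0$ is continuous on $[s-1,s+1]\times\overline A$, satisfies $|L_0v+v^p|\le M$ there, and is at most $M$ on the lateral boundary, then $v(s,\cdot)\le C$.
\end{Lemma}
\begin{proof}
We may take $s=0$ and return to the variable $x$. If the claim fails for a sequence $u_j$, the doubling lemma \cite[Lemma 5.1]{PQS} gives points $x_j$ with $M_j:=u_j(x_j)\to\infty$, such that $u_j\le2^mM_j$ on $\Omega\cap B(x_j,jM_j^{-1/m})$. A subsequence of $M_j^{-1}u_j(x_j+M_j^{-1/m}\,\cdot)$ converges to a bounded nonnegative solution of $-\Delta u=u^p$, either in $\R^N$ or in a half-space with zero boundary values. The rescaled boundary values tend to zero, so a boundary barrier keeps the origin away from the boundary. The limit therefore equals $1$ at the origin. Since $p<p_S$, this contradicts the Liouville theorems of Gidas and Spruck \cite{GS1,GS2}.
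\end{proof}

By an \emph{entire solution} we mean a bounded function $V\ge0$ with $L_0V+V^p=0$ in $\Cy$ and $V=0$ on $\partial\Cy$.

\begin{Lemma}\label{Lem:entire}
Let $V\not\equiv0$ be an entire solution. As $t\to-\infty$, the $C^1$ distance from $V(t,\cdot)$ to the set of profiles tends to zero. If \eqref{U} holds, then either $V\equiv\omega$ or $V\to0$ as $t\to\infty$.
\end{Lemma}
\begin{proof}
The energy
\[
E(t):=\int_A\Bigl(\frac12V_t^2-\frac12|\nabla'V|^2-\frac{b^2-a^2}2V^2+\frac{V^{p+1}}{p+1}\Bigr)d\theta
\]
is bounded and satisfies $E'=2a\int_AV_t^2$. Hence every limit of translates of $V$ at either end is independent of $t$, and so is zero or a profile. No such limit has maximum $\ep_0$. By continuity of $\max_AV(t,\cdot)$, at each end either $V\to0$ or all the limits are profiles.

The energy of zero is $0$, and that of a profile is $-(\frac12-\frac1{p+1})\int_A\omega^{p+1}<0$. If $V\to0$ as $t\to-\infty$, then $E$ must be constant, which gives $V\equiv0$. Likewise, if $V\to\omega$ at both ends, then $V\equiv\omega$.
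\end{proof}

We call a continuous function $v\ge0$ on $I\times\overline A$ an \emph{$\ep$-solution on $I$} if $|L_0v+v^p|\le\ep$ there and $v\le\ep$ on $I\times\partial A$. The next lemma says that such a function stays small once it has become small.

\begin{Lemma}\label{Lem:small}
There are $R_0,\ep_1>0$ with the following property. Let $t_0<t_1\le\infty$, and let $v$ be an $\ep_1$-solution on $[t_0-R_0,t_1+R_0)$. If $v<\ep_0$ for $t_0-R_0\le t\le t_0$, then $v<\ep_0$ for $t_0\le t<t_1$.
\end{Lemma}
\begin{proof}
Otherwise take a counterexample with $R_0=j$ and $\ep_1=1/j$. Translate it so that $t=0$ is the first time at which $\max_Av=\ep_0$. By Lemma~\ref{Lem:univ}, a subsequence converges to a nonzero entire solution with $V\le\ep_0$ for $t\le0$. This contradicts Lemma~\ref{Lem:entire}.
\end{proof}

\begin{Lemma}\label{Lem:neck}
Assume \eqref{U}. For every $\ep>0$ there are $R,\ep'>0$ with the following property. If $v$ is an $\ep'$-solution on $[s-R,\infty)$, and $v\ge\ep_0$ at some point with $t\ge s+R$, then $|v(s,\cdot)-\omega|\le\ep$.
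\end{Lemma}
\begin{proof}
Otherwise there are counterexamples $v_j$ with $s=0$, $R=j$, and $\ep'=1/j$. A subsequence converges to an entire solution $V\not\equiv\omega$. By Lemma~\ref{Lem:entire}, $V\to0$ as $t\to\infty$. Thus, for large $j$, we have $v_j<\ep_0$ on a fixed interval of length $R_0$. By Lemma~\ref{Lem:small} the same holds to the right of this interval, which is a contradiction.
\end{proof}

We finally recall the linear theory on a cylinder. Let $Q_0$ be $0$ or $p\omega^{p-1}$. Each Dirichlet eigenpair $(\lambda,y)$ of $-\Delta'+b^2-Q_0$ gives the \emph{separated solutions} $e^{(a\pm\sqrt\lambda)t}y(\theta)$ of $L_{Q_0}w=0$. We only need the case in which no eigenvalue is zero. We call the numbers $a\pm\sqrt\lambda$ the \emph{exponents} of $Q_0$. A real number is \emph{regular} for $Q_0$ if it is not the real part of an exponent. In particular:
\begin{itemize}
\item for $Q_0=0$, every number in $(a-\nu,a+\nu)\supset[0,2a]$ is regular;
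\item for $Q_0=p\omega^{p-1}$, if \eqref{U} holds and $\lambda_1=-\sigma^2<0$, the only exponents with real part in $[0,2a]$ are $a\pm i\sigma$.
\end{itemize}
Fix $q>N$. For $\eta=(\eta_-,\eta_+)$, let $\rho_\eta(t)$ be a smooth positive function equal to $e^{\eta_\pm t}$ for $\pm t\ge1$, and set
\[
W_\eta:=\rho_\eta\,(W^{2,q}\cap W^{1,q}_0)(\Cy),\qquad F_\eta:=\rho_\eta\,L^q(\Cy).
\]
Elements of $W_\eta$ are $O(\rho_\eta)$ together with their gradients.

\begin{Lemma}\label{Lem:lin}
\begin{enumerate}
\item Let $Q$ be bounded, with $Q(t,\cdot)\to Q_\pm\in\{0,p\omega^{p-1}\}$ uniformly as $t\to\pm\infty$, and let $\eta_\pm$ be regular for $Q_\pm$. Then $L_Q:W_\eta\to F_\eta$ is Fredholm. Its range is the annihilator, for $\langle\cdot,\cdot\rangle$, of the kernel of $L_Q$ in $W_{(2a-\eta_-,2a-\eta_+)}$. When $\eta_+$ increases or $\eta_-$ decreases, the index increases by the number of exponents whose real part is crossed.
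\item Let $\eta<\eta''<\eta'$ be real numbers, with $\eta''$ regular for $Q_0$. Suppose that, for $t<0$, $w$ vanishes on the lateral boundary and
\[
|w|\le Me^{\eta t},\qquad|L_{Q_0}w|\le Me^{\eta't}.
\]
Then, for $t<-1$, $w$ is a combination of separated solutions whose exponents have real part in $[\eta,\eta'')$, plus a remainder in $e^{\eta''t}W^{2,q}$. The coefficients and the norm of the remainder are at most $CM$.
\item If all numbers in $[\eta,\eta']$ are regular, then {\rm(ii)} remains true when $|L_{Q_0}w|\le\ep|w|+Me^{\eta't}$, with $\ep>0$ small and independent of $w$ and $M$.
\end{enumerate}
The statements corresponding to {\rm(ii)} and {\rm(iii)} hold for $t>0$, with $\eta>\eta''>\eta'$.
\end{Lemma}

This is the theory of Agmon and Nirenberg \cite{AN} and of Lockhart and McOwen \cite{LM}. It needs no smoothness of $Q_0$, for the following reason. Expansion in eigenfunctions inverts $L_{Q_0}$ in $e^{\eta t}L^2$ for regular $\eta$. It also shows that the inverses for two weights differ by the separated solutions in between. Comparing nearby weights gives exponential decay of the inverse between distant unit slabs, and local estimates then give invertibility in $e^{\eta t}W^{2,q}$. Patching the inverses at the two ends gives (i), and applying two of them to a cutoff of $w$ gives (ii). For (iii), one absorbs the term $\ep|w|$ into the potential and uses the Neumann series in both weighted spaces.

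\section{Solutions with a prescribed decay radius}
In this section we construct solutions whose decay begins near a given time $T$, and we prove Theorem~\ref{Thm1}. Condition \eqref{U} is not assumed. We start with a priori estimates.

\begin{Lemma}\label{Lem:apriori}
There are constants $K,R,C$, locally uniform in $g\in\M$, with the following properties. Let $v\ge0$ be bounded, with $-1\le L_0v+v^p\le0$ in $\Cy$ and $v=\kappa g$ on $\partial\Cy$, where $\kappa\ge0$.
\begin{enumerate}
\item We have $\kappa\le K$ and $v\le C$.
\item If $L_0v+v^p=0$ for $t<0$ and $v\to0$ as $t\to-\infty$, then $v\le Ce^{\alpha't}$.
\item If $T\ge0$, $L_0v+v^p=0$ for $t>T$, and $\int_{\{t>T\}}v\le1$, then $v\le Ce^{\beta'(t-T)}$. Moreover, $v<\ep_0$ for $t\ge T+R$.
\item If $v$ solves \eqref{eq:v}, $v\to0$ as $t\to-\infty$, and $\kappa\le1/K$, then $v<\ep_0$ and $\|v\|_X\le C\kappa$.
\end{enumerate}
\end{Lemma}
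\begin{proof}
The maximum principle gives $v\ge\kappa h$, so that $-L_0v\ge(\kappa h)^{p-1}v$. Comparison with the principal eigenvalue of $-L_0$ in a fixed ball bounds $\kappa$. Lemma~\ref{Lem:univ} then gives (i).

In (ii), Lemma~\ref{Lem:small} shows that $v<\ep_0$ to the left of a fixed time, and we compare $v$ with $Ce^{\alpha't}\widetilde\psi$. In (iv), the same lemma gives $v<\ep_0$ everywhere if $K$ is large. We then compare $v$ with $C\kappa e^{\alpha't}\widetilde\psi$ and with $C\kappa e^{\beta't}\widetilde\psi$.

For (iii), choose $R_1\ge1$ so that $Kg\le\ep_1$ and $Kh\le\ep_0/2$ for $t\ge R_1$. The function $v-\kappa h\ge0$ vanishes on $\partial\Cy$, so it is uniformly Lipschitz by (i). Hence, if $v\ge\ep_0$ at a point with $t\ge T+R_1$, the integral of $v$ over the unit slab around that point is at least a fixed positive number. If $R$ is large, it follows that $[T+R_1,T+R]$ contains an interval of length $R_0$ on which $v<\ep_0$. Lemma~\ref{Lem:small} and comparison with $Ce^{\beta'(t-T)}\widetilde\psi$ finish the proof.
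\end{proof}

Fix $g\in\M$. With the above $R$, choose
\[
\zeta(t,\theta):=\zeta_0(t)\psi(\theta),\qquad\zeta_0\in C_c^\infty(R,R+1),\qquad0\le\zeta\le1,\qquad\zeta\not\equiv0.
\]
For $T\ge0$ and $\tau\in[0,1]$, define $\Phi_{T,\tau}:X\times\R\to X\times\R$ by
\begin{equation}\label{eq:Phi}
\Phi_{T,\tau}(v,\kappa):=\Bigl(v-\kappa h-G\bigl[v_+^p+\tau\zeta(\cdot-T)\bigr],\ \int_{\{t>T\}}v-1\Bigr).
\end{equation}
Translations always act on the variable $t$. The map $\Phi_{T,\tau}$ is a compact perturbation of the identity. The parameter $\tau$ will be needed in Sections~5 and~6.

By a \emph{zero} of $\Phi_{T,\tau}$ we always mean one with $\kappa\ge0$, so that $v\ge0$. Apply Lemma~\ref{Lem:apriori}, with $T+R+1$ in place of $T$ in (iii). It shows that every zero satisfies
\begin{equation}\label{eq:bound}
\kappa\le K,\qquad v\le C\min\{e^{\alpha't},1,e^{\beta'(t-T)}\}.
\end{equation}
In particular, the zeros with $T$ in a compact interval form a compact set.

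\begin{Lemma}\label{Lem:deg}
For every $T\ge0$, the Leray--Schauder degree of $\Phi_{T,0}$ on $\{\kappa>0\}$ is $\pm1$.
\end{Lemma}
\begin{proof}
Replace the number $1$ in \eqref{eq:Phi} by $\ell\in(0,1]$. The bound \eqref{eq:bound} remains valid, and by Lemma~\ref{Lem:apriori}~(iv) there is no zero with $\kappa=0$. Hence the degree is independent of $\ell$.

Every zero satisfies $\kappa\int_{\{t>T\}}h\le\ell$. By Lemma~\ref{Lem:apriori}~(iv), the zeros tend to $(0,0)$ as $\ell\to0$. The derivative of the map at $(0,0)$ is the isomorphism $(v,\kappa)\mapsto(v-\kappa h,\int_{\{t>T\}}v)$. So for small $\ell$ there is exactly one zero. It is nondegenerate, and $\kappa=\ell/\int_{\{t>T\}}h+o(\ell)>0$.
\end{proof}

Let $\K^\tau$ be the set of bounded functions $V\ge0$ such that
\begin{equation}\label{eq:K}
L_0V+V^p+\tau\zeta=0\quad\text{in }\Cy,\qquad V=0\quad\text{on }\partial\Cy,\qquad\int_{\{t>0\}}V=1.
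\end{equation}
We write $\K:=\K^0$ and call its elements \emph{connections}. A \emph{slow pair} is a pair $(v,\kappa)$ which corresponds to a slow-decay solution. Such a $v$ is bounded by Lemma~\ref{Lem:univ}. It takes values $\ge\ep_0$ at arbitrarily large $t$, since otherwise $v\in X$.

\begin{Lemma}\label{Lem:split}
Let $(v_j,\kappa_j)$ be zeros of $\Phi_{T_j,\tau_j}$, where $T_j\to\infty$ and $\tau_j\to\tau$. Along a subsequence, $v_j(\cdot+T_j)$ converges locally uniformly to some $V\in\K^\tau$. If $\tau=0$, we may also assume that $(v_j,\kappa_j)$ converges locally uniformly to a slow pair.
\end{Lemma}
\begin{proof}
The first claim follows from \eqref{eq:bound}. We may also assume that $(v_j,\kappa_j)\to(v,\kappa)$, where $v$ solves \eqref{eq:v} and $v\le Ce^{\alpha't}$.

Let $\tau=0$, and suppose that $v<\ep_0$ for all large $t$. For large $j$, we then have $v_j<\ep_0$ on a fixed distant interval of length $R_0$, and by Lemma~\ref{Lem:small} also to its right. Thus $V\le\ep_0$, which contradicts Lemma~\ref{Lem:entire}. Hence $v$ does not tend to zero as $t\to\infty$, and $\kappa>0$ by Lemma~\ref{Lem:apriori}~(iv).
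\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
For small $\kappa$, the implicit function theorem gives a solution of $v=\kappa h+G[v_+^p]$. All solutions are below $\ep_0$ by Lemma~\ref{Lem:apriori}~(iv), so the maximum principle applies to the difference of two of them. This proves (i).

Lemmas~\ref{Lem:deg} and~\ref{Lem:split} give a slow pair, which proves (ii). They also give a connection $V$, and we put $u_0(r\theta):=r^{-m}V(\log r,\theta)$. Lemma~\ref{Lem:entire} describes $u_0$ as $r\to0$. As $t\to\infty$, Lemmas~\ref{Lem:apriori}~(iii) and~\ref{Lem:lin}~(iii) give $V=O(e^{\eta t})$ for all $\eta>a-\nu$. By Lemma~\ref{Lem:lin}~(ii), $e^{(\nu-a)t}V$ converges in $C^1(\overline A)$ to a multiple of $\psi$. This multiple is positive, because the Hopf lemma at $t=0$ and the maximum principle give
\begin{equation}\label{eq:lower}
V\ge ce^{(a-\nu)t}\psi\qquad\text{for }t\ge0
\end{equation}
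with $c>0$. Since $m+\nu-a=N-2+\gamma$, assertion (iii) follows.
\end{proof}

\section{Slow-decay solutions for generic data}
In Sections 4--6 we assume \eqref{U} and $\lambda_1=-\sigma^2<0$. We put $\delta:=\min\{1,p-1\}$. Let $\chi_+(t)$ be a smooth nondecreasing function equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$, and let $\chi_-:=1-\chi_+$. We abbreviate $W_{(0,0)}$ and $F_{(0,0)}$ to $W_0$ and $F_0$.

Let $(v,\kappa)$ be a slow pair and set $Q:=pv^{p-1}$. By Lemma~\ref{Lem:neck}, $v\to\omega$ as $t\to\infty$. By Lemma~\ref{Lem:lin}~(i), the indices of $L_Q$ on $W_0$ and on $W_{(2a,2a)}$ are opposite, and the second exceeds the first by $2$. Hence the first is $-1$, and
\[
\mathcal A:W_0\times\R\to F_0,\qquad\mathcal A(\phi,k):=L_Q\phi+kQh,
\]
has index zero. We call the slow pair \emph{nondegenerate} if $\mathcal A$ is an isomorphism. Let $\M_0$ be the set of those $g\in\M$ for which every slow pair is nondegenerate.

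\begin{Proposition}\label{Prop:generic}
The set $\M_0$ is open and dense in $\M$. Each $g\in\M_0$ has only finitely many slow pairs.
\end{Proposition}
\begin{proof}
Write a slow pair as $v=\kappa h_g+\chi_+\omega+\phi$. The following estimates are locally uniform in $g$. By Lemma~\ref{Lem:apriori}, we have $1/K\le\kappa\le K$ and $|\phi|\le Ce^{\alpha't}$. By Lemma~\ref{Lem:neck}, for each $\ep>0$,
\[
|L_{p\omega^{p-1}}\phi|\le\ep|\phi|+Ce^{\beta't}\qquad\text{for large }t.
\]
Lemma~\ref{Lem:lin}~(iii) therefore gives $\eta_0>0$ such that
\begin{equation}\label{eq:slowdecay}
\|\phi\|_{W_{(\eta_0,-\eta_0)}}\le C.
\end{equation}
Thus the slow pairs correspond to the zeros, with $\kappa>0$ and $\phi\in W_0$, of the $C^1$ map
\[
\mathcal F(\phi,\kappa,g):=L_0(\chi_+\omega+\phi)+(\kappa h_g+\chi_+\omega+\phi)_+^p\in F_0.
\]
Its derivative in $(\phi,\kappa)$ is $\mathcal A$. If $g_j\to g$ in $\M$, then by \eqref{eq:slowdecay} and local estimates any zeros $(\phi_j,\kappa_j)$ for $g_j$ have a subsequence converging in $W_0\times(0,\infty)$. This compactness shows that $\M_0$ is open. Nondegenerate zeros are isolated, so it also gives the finiteness.

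To prove density, fix $g\in\M$ and let $\Gamma:=\{g>0\}\subset\partial\Cy$. The derivative of $\mathcal F$ in the direction $\dot g\in C_c^\infty(\Gamma)$ is $\kappa Qh_{\dot g}$. If $\xi\in W_{(2a,2a)}$ and $L_Q\xi=0$, Green's formula gives
\[
\langle Qh_{\dot g},\xi\rangle=-\langle h_{\dot g},L_0\xi\rangle=-\int_{\partial\Cy}e^{-2at}\dot g\,\partial_n\xi .
\]
If this vanishes for all $\dot g$, then $\xi$ has zero Cauchy data on $\Gamma$, and $\xi=0$ by unique continuation. So these directions span the cokernel of $L_Q$.

By compactness, we can choose $g_1,\dots,g_n\in C_c^\infty(\Gamma)$ so that the map
\[
(\phi,\kappa,z)\mapsto\mathcal F\Bigl(\phi,\kappa,g+\sum_iz_ig_i\Bigr)
\]
has surjective derivative at all its zeros with $\kappa>0$ and $|z|$ small. These zeros form a $C^1$ manifold of dimension $n$. By Sard's theorem, almost every small $z$ is a regular value of its projection to $\R^n$. For such $z$ we have $g+\sum z_ig_i\in\M_0$.
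\end{proof}

\begin{Lemma}\label{Lem:xi}
Let $(v,\kappa)$ be a nondegenerate slow pair.
\begin{enumerate}
\item For $0<\eta<a$, the map $\mathcal A:W_{(0,\eta)}\times\R\to F_{(0,\eta)}$ is an isomorphism.
\item There is $\xi$ with $L_Q\xi=0$ in $\Cy$, $\xi=0$ on $\partial\Cy$, and $\langle Qh,\xi\rangle\ne0$. It has the following behavior in $C^1$. As $t\to-\infty$, $e^{-2at}\xi$ decays exponentially. As $t\to\infty$,
\[
\xi=\Re\bigl(De^{(a+i\sigma)t}\bigr)\varphi+o(e^{at})\qquad\text{with }D\in\mathbb C\setminus\{0\}.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
The map in (i) has index zero. By Lemma~\ref{Lem:lin}~(iii) its kernel lies in $W_0\times\R$, and so it is trivial.

The space $L_QW_0$ has codimension one and does not contain $Qh$. Hence Lemma~\ref{Lem:lin}~(i) gives $\xi\in W_{(2a,2a)}$ with $L_Q\xi=0$ and $\langle Qh,\xi\rangle\ne0$. Its decay at $-\infty$ follows from Lemma~\ref{Lem:lin}~(iii), because $2a<a+\nu$. At $+\infty$, the same lemma gives $\xi=O(e^{\eta t})$ for all $\eta>a$. By \eqref{eq:slowdecay}, $Q-p\omega^{p-1}$ decays exponentially there. So Lemma~\ref{Lem:lin}~(ii) gives the expansion, with a remainder $O(e^{\eta t})$ for some $\eta<a$. If $D=0$, then $(\xi,0)$ would contradict (i).
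\end{proof}

\section{Oscillation of connections}
We equip the bounded continuous functions on $\overline\Cy$ with the metric $d(v,w):=\sup e^{-|t|}|v-w|$. On uniformly bounded sets it describes locally uniform convergence. This section is devoted to the following proposition.

\begin{Proposition}\label{Prop:conn}
The set $\K$ is compact. There is a continuous function $B:\K\to\mathbb C$ such that, in $C^1$,
\begin{equation}\label{eq:B}
V=\omega+\Re\bigl(B(V)e^{(a+i\sigma)t}\bigr)\varphi+o(e^{at})\qquad\text{as }t\to-\infty.
\end{equation}
Moreover, $\K$ is a disjoint union of compact sets $\K_0,\K_1,\dots,\K_n$ with the following properties.
\begin{enumerate}
\item $\K_0=\{B=0\}$. No sequence $V_j\in\K^{\tau_j}$ with $\tau_j>0$ and $\tau_j\to0$ converges to a point of $\K_0$.
\item On each $\K_l$ with $l\ge1$, the function $\Theta:=B|B|^{-1-i\sigma/a}$ is constant.
\end{enumerate}
\end{Proposition}

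The set $\K_0$ may be empty. We first place the connections in a space where the equation is analytic. Fix $\eta=(\eta_-,\eta_+)$ with
\[
a<\eta_-<(1+\delta)a,\qquad p(a-\nu)<\eta_+<a-\nu,
\]
such that all numbers in $[\eta_+,a-\nu)$ are regular for $Q_0=0$. Let $Y$ be the affine Banach space of the functions
\[
V=\chi_-\Bigl(\omega+\Re\bigl(Be^{(a+i\sigma)t}\bigr)\varphi\Bigr)+c\,\chi_+e^{(a-\nu)t}\psi+\phi,\qquad(B,c,\phi)\in\mathbb C\times\R\times W_\eta .
\]

\begin{Lemma}\label{Lem:Y}
Let $V_j\in\K^{\tau_j}$, where $\tau_j\ge0$ and $\tau_j\to0$. Then a subsequence lies in $Y$ and converges in $Y$ to a connection.
\end{Lemma}
\begin{proof}
By Lemma~\ref{Lem:apriori}, $V_j\le C\min\{1,e^{\beta't}\}$. So a subsequence converges in $W^{2,q}_{\rm loc}$ to some $V\in\K$. Since $V>\ep_0$ somewhere, Lemma~\ref{Lem:neck} shows that, for large $j$, $|V_j-\omega|$ is as small as we wish to the left of a fixed time. We have
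\[
|L_{p\omega^{p-1}}(V_j-\omega)|\le C|V_j-\omega|^{1+\delta}\quad(t<0),\qquad|L_0V_j|=V_j^p\quad(t>R+1).
\]
For every $\ep>0$, Lemma~\ref{Lem:lin}~(iii) gives the uniform bounds $|V_j-\omega|\le Ce^{(a-\ep)t}$ for $t<0$ and $V_j\le Ce^{(a-\nu+\ep)t}$ for $t>0$. By Lemma~\ref{Lem:lin}~(ii), $V_j$ is then bounded in $Y$, even with a slightly larger $\eta_-$ and a slightly smaller $\eta_+$. Together with the local convergence, this proves the lemma.
\end{proof}

In particular, $\K$ is a compact subset of $Y$, on which the topology of $Y$ agrees with that of $d$. This proves \eqref{eq:B} and the continuity of $B$.

\begin{Lemma}\label{Lem:analytic}
Let $V_0\in\K$. The map $\mathcal G(V,\tau):=L_0V+V^p+\tau\zeta$ is real analytic from a neighborhood of $(V_0,0)$ in $Y\times\R$ to $F_\eta$, and its derivative at $(V_0,0)$ is Fredholm. Furthermore,
\begin{equation}\label{eq:sign}
\langle\zeta,\partial_tV_0\rangle<0.
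\end{equation}
\end{Lemma}
\begin{proof}
The Hopf lemma, \eqref{eq:B}, and \eqref{eq:lower} give $V_0\ge c\min\{1,e^{(a-\nu)t}\}\psi$. Hence $w:=V-V_0$ satisfies $|w|\le C\|w\|_Y\min\{e^{at},1\}V_0$. For small $w$ and $Q:=pV_0^{p-1}$, we obtain
\[
\mathcal G(V_0+w,\tau)=L_Qw+\tau\zeta+\sum_{k\ge2}\binom pkV_0^p\Bigl(\frac w{V_0}\Bigr)^k.
\]
The $k$-th term is at most $(C\|w\|_Y)^k\min\{e^{2at},e^{p(a-\nu)t}\}$, so this is a convergent power series in $F_\eta$. The potential $Q$ differs from its limits by $O(e^{\delta at})$ at $-\infty$ and by $O(e^{(p-1)(a-\nu)t})$ at $+\infty$. So $w\mapsto L_Qw$ is bounded into $F_\eta$. It is Fredholm by Lemma~\ref{Lem:lin}~(i).

Put $y(t):=\int_AV_0\psi\,d\theta$. For $t\ge R$ we have $V_0<\ep_0$ by Lemma~\ref{Lem:apriori}~(iii). Hence, by \eqref{eq:e0},
\[
y''-2ay'=(\nu^2-a^2)y-\int_AV_0^p\psi\,d\theta>0.
\]
Thus $e^{-2at}y'$ increases strictly to zero, and $y'<0$ on the support of $\zeta_0$. This gives \eqref{eq:sign}.
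\end{proof}

The next identity comes from the invariance of the equation under dilations. In its proof, and again in Section~6, we use the formula
\begin{equation}\label{eq:Wosc}
\W\Bigl[\Re\bigl(B_1e^{(a+i\sigma)t}\bigr)\varphi,\ \Re\bigl(B_2e^{(a+i\sigma)t}\bigr)\varphi\Bigr]=-\sigma\Im(\overline{B_1}B_2).
\end{equation}

\begin{Lemma}\label{Lem:identity}
Let $s\mapsto(V(s),\tau(s))$ be a $C^1$ curve of zeros of $\mathcal G$ near $(V_0,0)$, and let $B(s)$ be the coefficient of $V(s)$. With a dot denoting $d/ds$, we have
\begin{equation}\label{eq:identity}
\sigma^2\Re(\overline B\dot B)-a\sigma\Im(\overline B\dot B)=\dot\tau\,\langle\zeta,\partial_tV\rangle-\tau\,\langle\partial_t\zeta,\dot V\rangle .
\end{equation}
\end{Lemma}
\begin{proof}
Let $Q:=pV^{p-1}$. The functions $\partial_tV$ and $\dot V$ vanish on $\partial\Cy$ and satisfy
\[
L_Q\partial_tV=-\tau\partial_t\zeta,\qquad L_Q\dot V=-\dot\tau\zeta.
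\]
As $t\to-\infty$, their leading terms are those in \eqref{eq:Wosc}, with $B_1=(a+i\sigma)B$ and $B_2=\dot B$. The errors are $O(e^{\eta_-t})$, and by local estimates this holds in $C^1$. So $\W[\partial_tV,\dot V]$ tends to the left-hand side of \eqref{eq:identity}. As $t\to\infty$, the Wronskian is $O(e^{-2\nu t})$. Integrating \eqref{eq:Wr} over $\R$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:conn}]
Let $V_0\in\K$. By Lemma~\ref{Lem:analytic} and the Lyapunov--Schmidt reduction, the zeros of $\mathcal G$ near $(V_0,0)$ form an analytic subset of a finite-dimensional analytic submanifold of $Y\times\R$. We use the curve selection lemma \cite{Lo}: if a subset of such a manifold is defined by finitely many analytic equations and inequalities and has a point $P$ in its closure, then some analytic curve starts at $P$ and lies in the subset for small $s>0$.

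Suppose first that $B(V_0)=0$. Along an analytic curve of zeros starting at $(V_0,0)$, either $B\equiv0$, or $B=B_*s^k+O(s^{k+1})$ with $B_*\ne0$ and $k\ge1$. In the second case the left-hand side of \eqref{eq:identity} is
\[
k\sigma^2|B_*|^2s^{2k-1}+O(s^{2k}).
\]
So for small $s>0$ the left-hand side is nonnegative, and it is positive unless $B\equiv0$.

If $\tau>0$ on the curve for small $s>0$, then $\tau=cs^l+O(s^{l+1})$ with $c>0$ and $l\ge1$. By \eqref{eq:sign}, the right-hand side of \eqref{eq:identity} is then
\[
lc\,\langle\zeta,\partial_tV_0\rangle s^{l-1}+O(s^l)<0,
\]
which is impossible. If $\tau\equiv0$, then \eqref{eq:identity} forces $B\equiv0$. By the curve selection lemma, there is a neighborhood of $(V_0,0)$ in which $\mathcal G$ has no zero with $\tau>0$, and no zero with $\tau=0$ and $B\ne0$. In view of Lemma~\ref{Lem:Y}, this proves (i). It also shows that $\K_0:=\{B=0\}$ is open and closed in $\K$.

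Suppose next that $B(V_0)\ne0$, so that $\Theta$ is analytic near $V_0$. Along a curve with $\tau\equiv0$, identity \eqref{eq:identity} says that $\sigma\log|B|-a\arg B$ is constant. This means that $\Theta$ is constant. By the curve selection lemma, applied to the set $\{\mathcal G=0,\ \tau=0,\ |\Theta-\Theta(V_0)|^2>0\}$, the function $\Theta$ is constant on $\K$ near $V_0$. It therefore takes finitely many values on the compact set $\K\setminus\K_0$. We let $\K_1,\dots,\K_n$ be its level sets.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}
We first determine how $\kappa$ approaches its limit.

\begin{Lemma}\label{Lem:kappa}
Let $(v_j,\kappa_j)$ be zeros of $\Phi_{T_j,0}$ with $T_j\to\infty$. Suppose that, locally uniformly, they converge to a nondegenerate slow pair $(v_\infty,\kappa_\infty)$ and $v_j(\cdot+T_j)\to V\in\K$. Let $Q:=pv_\infty^{p-1}$, and let $\xi,D$ be as in Lemma~\ref{Lem:xi}. Then
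\begin{equation}\label{eq:kappa}
\langle Qh,\xi\rangle(\kappa_j-\kappa_\infty)=\sigma e^{-aT_j}\Bigl(\Im\bigl(\overline DB(V)e^{-i\sigma T_j}\bigr)+o(1)\Bigr).
\end{equation}
\end{Lemma}
\begin{proof}
Put $k_j:=\kappa_j-\kappa_\infty$ and $w_j:=v_j-v_\infty=k_jh+\phi_j$. Then $\phi_j$ vanishes on $\partial\Cy$, is bounded in $C^1$, and satisfies
\begin{equation}\label{eq:phij}
L_Q\phi_j+k_jQh=f_j,\qquad|f_j|\le C|w_j|^{1+\delta}.
\end{equation}

\emph{Step 1.} Fix $\eta\in(a/(1+\delta),a)$. We claim that, with $t_+:=\max\{t,0\}$,
\begin{equation}\label{eq:rough}
|w_j|\le Ce^{\eta(t_+-T_j)}\qquad\text{for }t\le T_j.
\end{equation}
Let $\ep>0$. There is $R_1$ such that $|w_j|\le\ep$ for $t\le T_j-R_1+1$ and large $j$. Indeed, this follows from \eqref{eq:bound} for very negative $t$, and from the local convergence for bounded $t$. In the remaining range both $v_j$ and $v_\infty$ are close to $\omega$ by Lemma~\ref{Lem:neck}, because $V>\ep_0$ somewhere.

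Put $\chi_j:=\chi_-(\cdot-T_j+R_1)$. Then
\[
\mathcal A(\chi_j\phi_j,k_j)=\chi_jf_j+[L_Q,\chi_j]\phi_j+k_j(1-\chi_j)Qh.
\]
Let $n_j:=\|\chi_j\phi_j\|_{W_{(0,\eta)}}+|k_j|$, which is finite. In $F_{(0,\eta)}$, the three terms on the right have norms at most $C\ep^\delta n_j$, $Ce^{-\eta(T_j-R_1)}$, and $o(1)n_j$, respectively. We fix $\ep$ small and apply Lemma~\ref{Lem:xi}~(i). This gives $n_j\le Ce^{-\eta T_j}$. Since $w_j$ is bounded, \eqref{eq:rough} follows.

\emph{Step 2.} Fix $s>0$. By \eqref{eq:Wr} and \eqref{eq:phij},
\begin{equation}\label{eq:green}
k_j\int_{\{t<T_j-s\}}e^{-2at}Qh\xi=\int_{\{t<T_j-s\}}e^{-2at}f_j\xi-\W[\xi,\phi_j](T_j-s).
\end{equation}
The integral on the left tends to $\langle Qh,\xi\rangle\ne0$. By \eqref{eq:rough} and Lemma~\ref{Lem:xi}~(ii), the integral on the right is at most
\[
Ce^{-aT_j}e^{-((1+\delta)\eta-a)s}
\]
in absolute value, with $C$ independent of $s$ and $j$. Moreover, $\phi_j(\cdot+T_j)\to V-\omega$ in $C^1_{\rm loc}$. So \eqref{eq:B}, \eqref{eq:Wosc}, and the expansion of $\xi$ give
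\[
\lim_{s\to\infty}\limsup_{j\to\infty}\Bigl|e^{aT_j}\W[\xi,\phi_j](T_j-s)+\sigma\Im\bigl(\overline DB(V)e^{-i\sigma T_j}\bigr)\Bigr|=0.
\]
We multiply \eqref{eq:green} by $e^{aT_j}$, let $j\to\infty$, and then let $s\to\infty$. This yields \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2} under \eqref{U}]
Let $g\in\M_0$. By Proposition~\ref{Prop:generic}, it has finitely many slow pairs $(v^k,\kappa^k)$.

\emph{Step 1: splitting the degree.} Choose $\rho>0$ so that $3\rho$ is smaller than each $\kappa^k$, than the distances between the slow pairs, and than the distances between the sets $\K_l$. Define disjoint open subsets of $X\times(0,\infty)$ by
\[
\mathcal O^{kl}_T:=\bigl\{(v,\kappa):\ d(v,v^k)+|\kappa-\kappa^k|<\rho,\quad d(v(\cdot+T),\K_l)<\rho\bigr\}.
\]
The defining functions are continuous in $(v,\kappa,T)$. By Lemma~\ref{Lem:split}, there are $T_0,\tau_0>0$ with the following property. For $T\ge T_0$ and $0\le\tau\le\tau_0$, every zero of $\Phi_{T,\tau}$ satisfies these inequalities, for some $k$ and $l$, with $\rho/2$ in place of $\rho$. In particular no zero lies on $\partial\mathcal O^{kl}_T$. By \eqref{eq:bound} and homotopy invariance,
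\[
d_{kl}:=\deg(\Phi_{T,\tau},\mathcal O^{kl}_T,0)
\]
is independent of such $T$ and $\tau$. Lemma~\ref{Lem:deg} gives $\sum_{k,l}d_{kl}=\pm1$.

\emph{Step 2: $d_{k0}=0$.} By Lemma~\ref{Lem:Y} and Proposition~\ref{Prop:conn}~(i), there is $\tau\in(0,\tau_0]$ such that no $V\in\K^\tau$ has $d(V,\K_0)\le\rho$. For this fixed $\tau$, Lemma~\ref{Lem:split} shows that $\Phi_{T,\tau}$ has no zero in $\mathcal O^{k0}_T$ when $T$ is large. Hence $d_{k0}=0$ for every $k$.

We can therefore fix $k$ and $l\ge1$ with $d_{kl}\ne0$. Write $(v_\infty,\kappa_\infty):=(v^k,\kappa^k)$ and
\[
\mathcal Z:=\{(v,\kappa,T):\ T\ge T_0,\ (v,\kappa)\in\mathcal O^{kl}_T,\ \Phi_{T,0}(v,\kappa)=0\}.
\]
Since the degree is nonzero, the Leray--Schauder continuation theorem \cite{LS} applies. For every $T_1>T_0$ it gives a compact connected subset of $\mathcal Z$ which meets both $\{T=T_0\}$ and $\{T=T_1\}$.

\emph{Step 3: oscillation of $\kappa$.} On $\K_l$ we have $B=\Theta e^{(a+i\sigma)\varrho}$, where $\Theta$ is constant and $\varrho:=a^{-1}\log|B|$. By Tietze's theorem, we extend $\varrho$ to a bounded $d$-continuous function on the space of bounded continuous functions. Define a continuous function on $\mathcal Z$ by
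\[
S:=T-\varrho(v(\cdot+T)).
\]
The constraint $\int_{\{t>T\}}v=1$ determines $T$, so $S$ depends only on $v$.

By Lemma~\ref{Lem:split} and the choice of $\rho$, every sequence in $\mathcal Z$ with $S\to\infty$ has a subsequence to which Lemma~\ref{Lem:kappa} applies, with the limit $(v_\infty,\kappa_\infty)$ and some $V\in\K_l$. Hence there are $c_0>0$ and $S_0\in\R$ such that, uniformly on $\mathcal Z$,
\begin{equation}\label{eq:spiral}
\kappa-\kappa_\infty=e^{-aS}\bigl(2c_0\cos\sigma(S-S_0)+o(1)\bigr)\qquad\text{as }S\to\infty.
\end{equation}
Put $S_n:=S_0+n\pi/\sigma$. Choose $n_0$ so that $S_{n_0}>T_0+\sup|\varrho|$ and, for all $n\ge n_0$,
\begin{equation}\label{eq:alt}
(-1)^n(\kappa-\kappa_\infty)>c_0e^{-aS_n}\qquad\text{on }\mathcal Z\cap\{S=S_n\}.
\end{equation}

\emph{Step 4: counting.} Let $n\ge n_0$ and $|\kappa'-\kappa_\infty|\le c_0e^{-aS_{n+1}}$. We claim that $\mathcal Z$ contains a point with $\kappa=\kappa'$ and $S_n<S<S_{n+1}$. Otherwise, by \eqref{eq:alt}, the closed subsets
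\begin{gather*}
\{S\le S_n\}\cup\{S_n\le S\le S_{n+1},\ (-1)^n(\kappa-\kappa')\ge0\},\\
\{S\ge S_{n+1}\}\cup\{S_n\le S\le S_{n+1},\ (-1)^n(\kappa-\kappa')\le0\}
\end{gather*}
of $\mathcal Z$ are disjoint. They cover $\mathcal Z$, and for large $T_1$ the connected set of Step~2 meets both. This is a contradiction, and the claim follows.

Different values of $n$ give different solutions. For $\kappa'=\kappa_\infty$ every $n\ge n_0$ is allowed, and the solutions converge to $v_\infty$ by Lemma~\ref{Lem:split}. This proves (i). For $\kappa'\ne\kappa_\infty$, the number of allowed $n$ is at least $\frac\sigma{\pi a}\log\frac1{|\kappa'-\kappa_\infty|}-C$, which proves (ii). In particular there are solutions for some $\kappa'>\kappa_\infty$, so that $\kappa_\infty<\kappa^*$.
\end{proof}

\begin{Remark}
Step~2 shows that $\K\ne\K_0$. Thus, whenever \eqref{U} holds and $\lambda_1<0$, the function $u_0$ in Theorem~\ref{Thm1}~(iii) can be chosen so that $u_0-u_\omega$ changes sign infinitely often along every ray in $\Omega$ from the vertex.
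\end{Remark}

\section{Half-spaces and planar cones}
The following proposition completes the proof of Theorem~\ref{Thm2}.

\begin{Proposition}\label{Prop:U}
Assume \eqref{eq:p}. If $N=2$ or $\Omega=\R^N_+$, then \eqref{U} holds.
\end{Proposition}
\begin{proof}
Let $N=2$. Then $A$ is an arc of length $\pi/\gamma<\pi/a$, and profiles solve $-\omega''=a^2\omega+\omega^p$. The length of a positive arch of this equation decreases strictly from $\pi/a$ to $0$ as its height increases. So there is exactly one profile. The function $\omega'$ solves the eigenvalue equation with $\lambda=a^2$ and has exactly one zero in $\overline A$. Sturm's comparison theorem gives $\lambda_2>a^2$.

Let $\Omega=\R^N_+$ with $N\ge3$. By \cite[Theorem 1.1]{BPV}, there is exactly one profile for $(N+1)/(N-1)<p<(N+1)/(N-3)$, a range which contains \eqref{eq:p}. By uniqueness it depends only on the polar angle $\vartheta\in[0,\pi/2]$. Put $P_c(y):=y^{p+1}/(p+1)-cy^2/2$. For any $c\in\R$, the conditions $y>0$ and $P_c(y)\ge0$ imply $P_c'(y)>0$. The functions $\omega$ and $w:=\omega\sin^m\vartheta$ satisfy
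\begin{align*}
\omega''+(N-2)\cot\vartheta\,\omega'+P_{c_1}'(\omega)&=0,&c_1&:=b^2-a^2,\\
\sin^2\vartheta\,w''-2a\sin\vartheta\cos\vartheta\,w'+P_{c_2}'(w)&=0,&c_2&:=m(N-3-m).
\end{align*}
The quantity $\frac12\omega'^2+P_{c_1}(\omega)$ is nonincreasing and is nonnegative at $\pi/2$. The quantity $\frac12\sin^2\vartheta\,w'^2+P_{c_2}(w)$ tends to zero as $\vartheta\to0$, and its derivative is $(2a+1)\sin\vartheta\cos\vartheta\,w'^2\ge0$. So both are nonnegative. Consequently every critical point of $\omega$, and every critical point of $w$ in $(0,\pi/2)$, is a strict local maximum. It follows that $\omega'<0$ on $(0,\pi/2]$ and that $w'$ has exactly one zero there.

Write $\partial_{x_i}u_\omega=r^{-m-1}z_i(\theta)$. Differentiating the equation for $u_\omega$ gives
\[
(-\Delta'+b^2-p\omega^{p-1})z_i=(a+1)^2z_i.
\]
For $i<N$, the function $z_i$ vanishes on $\partial A$. It is the product of a first spherical harmonic on $S^{N-2}$ and the function $\omega'\cos\vartheta-m\omega\sin\vartheta$, which is negative on $(0,\pi/2)$. Hence $(a+1)^2$ is the lowest eigenvalue on the orthogonal complement of the axially symmetric functions. The axially symmetric function $z_N=-w'\sin^{1-m}\vartheta$ has exactly one zero in $[0,\pi/2]$, and this zero is interior. By Sturm's theorem, exactly one axially symmetric Dirichlet eigenvalue is at most $(a+1)^2$. Therefore $\lambda_2=(a+1)^2>a^2$.
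\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm3}]
Let $\lambda_1<0$. The minimal solutions with $\kappa<\kappa^*$ are stable \cite[Proposition 4.1]{K}. By Lemma~\ref{Lem:apriori}~(i) and~(ii), along a sequence $\kappa\uparrow\kappa^*$ they converge to a stable function which is a solution or a slow-decay solution for $\kappa=\kappa^*$. In the second case its rescalings at infinity converge to $u_\omega$ by Lemma~\ref{Lem:neck}. Then $u_\omega$ is stable, which contradicts $\lambda_1<0$.

Let $\lambda_1\ge0$. Put $\overline u(x):=u_\omega(x+e_N)$, which is bounded and stable in $\R^N_+$, and let $\mu$ be its boundary value. Since $\mu\le C(1+|x|)^{-m-1}$, we have $\mu\in\M$ for $\alpha=0$ and $\max\{-m-1,1-N\}<\beta<-m$.

For $\kappa<1$, the function $\kappa\overline u$ is a supersolution. Monotone iteration gives a solution $v$ of \eqref{eq:v} below it. This $v$ cannot tend to $\omega$ as $t\to\infty$, so by Lemma~\ref{Lem:neck} it is not of slow decay. Hence \eqref{L} has a solution for all $\kappa<1$.

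Suppose that $u$ is a solution for some $\kappa\ge1$. Then $w:=(\overline u-u)_+$ is not identically zero, because $u$ decays faster than $\overline u$. For $\ep>0$, the function $w_\ep:=(w-\ep)_+$ is bounded, has bounded support, and vanishes near each point of $\partial\R^N_+\setminus\{0\}$. The origin has zero capacity. We may therefore use $w_\ep$ in the stability inequality and in the equation for $\overline u-u$, and we obtain
\[
\int p\overline u^{\,p-1}w_\ep^2\,dx\le\int|\nabla w_\ep|^2\,dx=\int(\overline u^{\,p}-u^p)w_\ep\,dx.
\]
Since $m(p+1)>N$, we have $\overline u\in L^{p+1}(\R^N_+)$ and may let $\ep\to0$. This contradicts the inequality $\overline u^{\,p}-u^p<p\overline u^{\,p-1}w$ on $\{w>0\}$. Thus $\kappa^*=1$, and there is no solution for $\kappa=\kappa^*$.
\end{proof}

\end{document}
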